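\documentclass[11pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide, labelindent=0pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\fm}{\mathfrak{m}}
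\newcommand{\by}{\mathbf{y}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Lyapunov exponents of every real order for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\partial_tu=\Delta u+\beta u\dot W_\alpha$ on an unbounded Ahlfors regular space with two-sided sub-Gaussian heat kernel bounds, for a noise that is white in time and white or Riesz correlated in space. Baudoin, Chen, Chen and Kj\ae rsgaard constructed the moment Lyapunov exponents for $p\ge1$ and found their order for $p\ge2$. Under the same hypotheses, we prove that the exponent exists for every $p\in\R$, that the almost sure exponent exists, and that upper and lower bounds match uniformly in $p\in\R$ and $\beta>0$. The normalized exponent is strictly increasing on $[0,\infty)$, and this range is optimal. We identify its exact asymptotics at both ends: a Hartree energy as $p\to+\infty$, and the free energy of the space at infinity as $p\to-\infty$. We deduce a full large deviation principle for $t^{-1}\log u(t,x)$.
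\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The long-time behavior of the parabolic Anderson model
\begin{equation}\label{eq:pam}
\partial_tu=\Delta u+\beta\,u\,\dot W_\alpha,\qquad u(0,\cdot)=u_0,
\end{equation}
can be read from the growth rates of its moments. For a positive random variable $Y$, put
\[
\|Y\|_p=\EE[Y^p]^{1/p}\quad(p\ne0),\qquad \|Y\|_0=\exp\EE[\log Y].
\]
Let $\gamma_p(\beta)$ be the exponential growth rate of $\|u(t,x)\|_p$, when it exists, so that $\lambda_p=p\gamma_p$ is the usual moment Lyapunov exponent. Large orders describe the peaks of $u$, the order zero its typical size, and negative orders its troughs.

Baudoin, Chen, Chen and Kj\ae rsgaard~\cite{BCCK} studied~\eqref{eq:pam} on unbounded spaces with sub-Gaussian heat kernels, a class containing $\R^d$, Carnot groups and many fractals. They proved that $\gamma_p$ exists for $p\ge1$ and that
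\begin{equation}\label{eq:BCCK}
c\bigl(\beta^2(p-1)\bigr)^\theta\le\gamma_p(\beta)\le C\bigl(\beta^2(p-1)\bigr)^\theta,\qquad p\ge2,
\end{equation}
with $\theta>1$ as in~\eqref{eq:theta} below. For $1<p<2$ their lower and upper bounds have the different orders $(p-1)^\theta$ and $p-1$, and their method does not reach $p<1$. Here we treat the whole real line, with no additional hypothesis.

\paragraph{Setting.}
We keep Assumption~2.1 of~\cite{BCCK}. The metric space $(X,d)$ is unbounded, geodesic, complete and locally compact, and its measure satisfies $cr^{d_h}\le\mu(B(x,r))\le Cr^{d_h}$ for all $x$ and $r$. It carries a conservative, regular, strongly local Dirichlet form $(\cE,\cF)$ with generator $\Delta$. The semigroup $P_t$ has a jointly continuous kernel such that, for some $d_w\ge2$ and all $t,x,y$,
\begin{equation}\label{eq:HK}
ct^{-d_h/d_w}e^{-C(d(x,y)^{d_w}/t)^{1/(d_w-1)}}\le p_t(x,y)\le Ct^{-d_h/d_w}e^{-c(d(x,y)^{d_w}/t)^{1/(d_w-1)}}.
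\end{equation}
The associated diffusion $(B_t)$ can be started at every point. Its law and expectation are denoted by $\bP_x$ and $\bE_x$.

\paragraph{The noise and the range of $\alpha$.}
Fix $\alpha\ge0$ such that
\begin{equation}\label{eq:theta}
\nu:=\frac{d_h}{d_w}-2\alpha\in(0,1),\qquad\text{and set}\qquad\theta:=\frac1{1-\nu}=\frac{d_w}{(1+2\alpha)d_w-d_h}.
\end{equation}
For $\alpha>0$, let $\cW$ be the Hilbert space with inner product
\[
\langle f,g\rangle_\cW=\iint f(x)g(y)G_{2\alpha}(x,y)\,d\mu(x)\,d\mu(y),\qquad G_{2\alpha}=\frac1{\Gamma(2\alpha)}\int_0^\infty r^{2\alpha-1}p_r\,dr.
\]
For $\alpha=0$, let $\cW=L^2(\mu)$. The noise $W=W_\alpha$ is the isonormal Gaussian process on $\cH=L^2(\R_+;\cW)$.

\paragraph{Solutions.}
The initial condition $u_0\in L^\infty(\mu)$ is always nonnegative and nonzero. By~\cite{BCCK}, equation~\eqref{eq:pam} has a unique mild It\^o--Skorohod solution. We work with its continuous modification on $(0,\infty)\times X$.

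\paragraph{Main results.}
We begin with existence.

\begin{mainthm}\label{thm:A}
For every $\beta>0$ and every $p\in\R$, the limit
\[
\gamma_p(\beta)=\lim_{t\to\infty}\frac1t\log\|u(t,x)\|_p
\]
exists in $\R$ and is the same for all $x$ and $u_0$. For every $x$,
\[
\lim_{t\to\infty}\frac1t\log u(t,x)=\gamma_0(\beta)\qquad\text{almost surely.}
\]
\end{mainthm}

The next theorem gives the order of every exponent. Put
\[
\Theta(p)=\begin{cases}-1,&p\le0,\\ p-1,&0\le p\le2,\\ (p-1)^\theta,&p\ge2.\end{cases}
\]

\begin{mainthm}\label{thm:B}
We have $\gamma_1=0$, and there are structural constants $c,C>0$ such that
\[
c\le\frac{\gamma_p(\beta)}{\beta^{2\theta}\,\Theta(p)}\le C\qquad\text{for all }\beta>0\text{ and }p\in\R\setminus\{1\}.
\]
The function $p\mapsto\gamma_p(\beta)$ is convex on $\R$ and strictly increasing on $[0,\infty)$.
\end{mainthm}

Thus $\lambda_p\asymp\beta^{2\theta}(p-1)$ for $1<p<2$, which closes the gap in~\cite{BCCK}. The solution decays almost surely at a rate of order $\beta^{2\theta}$, also when the diffusion is transient. Moreover, $\lambda_p$ grows only linearly as $p\to-\infty$.

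At the two ends of the line the constants can be identified. Define the Hartree energy
\[
\sM(\tau)=\sup\Bigl\{\frac\tau2\|f^2\|_\cW^2-\cE(f,f):\ f\in\cF\cap C_c(X),\ \|f\|_{L^2}=1\Bigr\}.
\]

\begin{mainthm}\label{thm:C}
\begin{enumerate}
\item With $u_0\equiv1$, and with $x\to\infty$ meaning that $x$ leaves every ball,
\[
\gamma_{-\infty}(\beta):=\lim_{p\to-\infty}\gamma_p(\beta)=\lim_{t\to\infty}\frac1t\,\limsup_{x\to\infty}\EE[\log u(t,x)].
\]
\item For $p>1$ we have $\gamma_p(\beta)\ge\sM((p-1)\beta^2)$. Uniformly in $\beta>0$,
\[
\lim_{p\to+\infty}\frac{\gamma_p(\beta)}{\sM((p-1)\beta^2)}=1.
\]
\end{enumerate}
\end{mainthm}

Part (i) resembles Persson's formula for the bottom of the essential spectrum~\cite{Persson}. It implies that $\gamma_p=\gamma_0$ for all $p\le0$ on $\R^d$, on Carnot groups and on the infinite Sierpi\'nski gasket. Hence the interval $[0,\infty)$ in Theorem~\ref{thm:B} cannot be enlarged. On the other hand, a local defect can make $\gamma_{-\infty}<\gamma_0$. These examples are in Section~\ref{sec:examples}.

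\begin{mainthm}\label{thm:D}
For every $x$ and $u_0$, the variables $t^{-1}\log u(t,x)$ satisfy the large deviation principle on $\R$ with speed $t$ and good rate function $I(a)=\sup_{p\in\R}(pa-\lambda_p)$. This function vanishes only at $\gamma_0$. It is infinite on $(-\infty,\gamma_{-\infty})$ and finite on $(\gamma_{-\infty},\infty)$.
\end{mainthm}

Our proof of strict increase is qualitative: it does not determine the order of $\gamma_p-\gamma_0$ as $p\downarrow0$.

\paragraph{Proof strategy and relation to the literature.}
For white noise on $\R$, the exponents of positive order are known exactly~\cite{DT,GL}, and the lower tail has speed $t^2$~\cite{Tsai}. Superexponential lower tails on $\mathbb Z^d$ are studied in~\cite{BenAri,CGM}. For discrete polymers on strongly recurrent graphs, Kajino, Konishi and Nakashima~\cite{KKN} proved that the free energy exists and found its order for small $\beta$; see also~\cite{CSZ}. Lacoin~\cite{Lac11} found this order for Brownian polymers in $\R^d$ with power-law correlations. These are the closest precedents for our results at $p=0$. The Euclidean counterpart of Theorem~\ref{thm:C}(ii) is due to Chen and Phan~\cite{CP}, and L\^e~\cite{Le} used hypercontractivity to compare real moments.

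We use the stochastic flow of~\cite{BCCK} and, as in~\cite{BCCK,BCL}, we integrate out short time intervals. Convexity in $p$ comes from a theorem of W.-K.~Chen~\cite{WKC}. Its use for negative moments follows~\cite[Proposition~2.4]{CNZ}; see also~\cite{LX}. To prove existence we let the path go back and forth between two points, a device used at $p=0$ in~\cite{CH,KKN}. For $p<0$ there is a new obstacle, since the $p$-norm of a sum is not controlled by the norms of its terms. We overcome it with Proposition~\ref{prop:replica}, which rests on the log-concavity of a negatively tilted Gaussian measure.

The upper bound for $p<1$ uses the fractional moment and change of measure method of~\cite{CV,Lac10,KKN}. For strict increase, we insert rare favorable time intervals along the path and gain entropy from the choice of their positions. This is in the spirit of the rare-region arguments of~\cite{GT,JL}.

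\paragraph{Organization.}
Section~\ref{sec:prelim} collects the input from~\cite{BCCK} and the Gaussian estimates. Theorem~\ref{thm:A} is proved in Section~\ref{sec:existence}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:bounds}, and Theorem~\ref{thm:D} in Section~\ref{sec:LDP}. Section~\ref{sec:examples} contains the examples.

\paragraph{Conventions.}
A constant is \emph{structural} if it depends only on $\alpha,d_h,d_w$ and the constants in the volume and heat kernel bounds. The letters $c,C$ denote structural constants, and subscripts indicate further dependence. The dependence of $c_*,C_*$ is specified where they occur. The bracket $\langle\cdot,\cdot\rangle$ without a subscript is that of $L^2(\mu)$, and $o\in X$ is a fixed point.

\section{The stochastic flow and its Gaussian structure}\label{sec:prelim}

\subsection{The flow and its regularization}

Let $\cG_{s,t}$ be the $\sigma$-field of the noise on the time interval $(s,t)$. Besides~\eqref{eq:BCCK}, we take the following from~\cite{BCCK}. Item (i) is Theorem~3.3 there, (ii) comes from Lemma~2.16 and the proof of Theorem~2.22, (iii) from Theorem~2.28, and (iv) from the proofs of Lemma~4.1 and Theorem~4.2.

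\begin{prop}\label{prop:input}
\begin{enumerate}
\item The solution started from $f$ at time $s$ is $U_{s,t}f(x)=\int\cZ_{s,t}(x,y)f(y)\,d\mu(y)$, where $\cZ_{s,t}\ge0$ is jointly measurable, is $\cG_{s,t}$-measurable and has mean $p_{t-s}$. For $r<s<t$ and fixed $x,y$, almost surely $\cZ_{r,t}(x,y)=\int\cZ_{s,t}(x,z)\cZ_{r,s}(z,y)\,d\mu(z)$. Kernels of disjoint intervals are independent. Both $\cZ_{s,t}$ and its transpose have the law of $\cZ_{0,t-s}$. For a structural $\sigma$ and all $q\ge1$,
\[
\|\cZ_{0,t}(x,y)\|_q\le C_{q,\beta}\,e^{C_{q,\beta}t}p_{\sigma t}(x,y).
\]
We write $U_t=U_{0,t}$.
\item $(P_\eps)$ is a strongly continuous semigroup of self-adjoint contractions of $\cW$. For a path $B$, put $\varphi^\eps_B(s,y)=\1_{(0,t)}(s)p_\eps(B_{t-s},y)$. Applying $P_\eps$ to every variable of every chaos kernel of $U_tf(x)$ produces
\[
U^\eps_tf(x)=\bE_x\Bigl[f(B_t)\exp\Bigl(\beta W(\varphi_B^\eps)-\tfrac{\beta^2}2\|\varphi_B^\eps\|_\cH^2\Bigr)\Bigr].
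\]
Moreover $\langle\varphi_B^\eps,\varphi_{B'}^\eps\rangle_\cH=\int_0^tG^\eps(B_s,B'_s)\,ds$, where
\[
0\le G^\eps(x,y):=\langle p_\eps(x,\cdot),p_\eps(y,\cdot)\rangle_\cW\le C\eps^{-\nu}.
\]
The kernel $G^\eps$ equals $\Gamma(2\alpha)^{-1}\int_0^\infty r^{2\alpha-1}p_{r+2\eps}\,dr$ if $\alpha>0$, and $p_{2\eps}$ if $\alpha=0$.
\item There is $\vartheta>0$ such that $\|U_sf(x)-U_{s'}f(x)\|_q\le C_{q,\beta}\|f\|_\infty|s-s'|^\vartheta$ for $q\ge2$ and $s,s'\in[\frac12,2]$.
\item Let $\psi$ be bounded with bounded support. Put $V_\psi=\int G_{2\alpha}(\cdot,y)\psi(y)\,d\mu(y)$, or $V_\psi=\psi$ if $\alpha=0$. This function is bounded. For $h=\1_{(0,t)}\psi$, $D_h=\exp(W(h)-\frac12\|h\|_\cH^2)$ and bounded $f\ge0$,
\[
\EE[D_h\,U_tf(x)]=\bE_x\Bigl[f(B_t)\exp\Bigl(\beta\int_0^tV_\psi(B_s)\,ds\Bigr)\Bigr].
\]
If $\psi=\1_{B(x,r)}$, then $V_\psi\ge cr^{2\alpha d_w}$ on $B(x,r)$ and $\|\psi\|_\cW^2\le Cr^{d_h+2\alpha d_w}$.
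\end{enumerate}
\end{prop}

\subsection{Scaling, nets and norms}\label{sec:scaling}

For $T>0$, replace $d,\mu,p_t$ by $T^{-1/d_w}d$, $T^{-d_h/d_w}\mu$, $T^{d_h/d_w}p_{Tt}$. The new space has the same structural constants, and its Riesz kernel is $T^\nu G_{2\alpha}$. A change of variables in the mild equation shows that $u(Tt,x)$ solves~\eqref{eq:pam} on the new space with coupling $\beta T^{(1-\nu)/2}$. Growth rates are multiplied by $T$, and the new Hartree energy at $\tau T^{1-\nu}$ is $T\sM(\tau)$. Taking $T=\beta^{-2\theta}$, \emph{we assume from now on that $\beta=1$}, except in Subsection~\ref{sec:high} and Section~\ref{sec:examples}.

Fix a maximal set $\sN\subset X$ of points at mutual distances at least $1$, and a Borel partition $(A_y)_{y\in\sN}$ of $X$ with $A_y\subset B(y,1)$. Then $|\sN\cap B(x,r)|\le Cr^{d_h}$ for $r\ge1$. For $y,z\in X$ put
\[
\chi_y=\1_{B(y,1)},\qquad Y_t(y,z)=\langle\chi_y,U_t\chi_z\rangle.
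\]

The quantity $\|\cdot\|_p$ is nondecreasing in $p$ and multiplicative on independent variables. For $p\le1$ it satisfies the reverse Minkowski inequality $\|\int Y_a\,d\pi(a)\|_p\ge\int\|Y_a\|_p\,d\pi(a)$. We write $\|Y\|_{p|\cA}$ for its conditional version, so that $\|Y\|_p=\bigl\|\|Y\|_{p|\cA}\bigr\|_p$. If $\Ent(Q)$ is the relative entropy of $Q$ with respect to the underlying probability, the Gibbs variational principle reads
\begin{equation}\label{eq:Gibbs}
\log\|Y\|_{-r}\le\EE_Q[\log Y]+\Ent(Q)/r,\qquad r>0,
\end{equation}
with equality when the density of $Q$ is proportional to $Y^{-r}$.

\subsection{Partition functions}

A \emph{partition function} is a variable $Y=\int U_tf\,d\fm$, where $f\ge0$ is bounded and nonzero and $\fm$ is a nonzero finite measure. We write $Y^{(b)}$ for the same variable with coupling $b$, and $Y_\eps=\int U^\eps_tf\,d\fm$.

Fix an orthonormal basis $(e_i)$ of $\cH$ and let $\xi=(W(e_1),\dots,W(e_n))$. The \emph{approximants} of $Y$ are
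\begin{equation}\label{eq:approx}
Y_{\eps,n}=\EE[Y_\eps\mid\xi]=\int e^{a\cdot\xi-|a|^2/2}\,\pi(da),
\end{equation}
where $\pi$ is a finite measure on $\R^n$ with bounded support. They are images of $Y$ under second quantizations of contractions. Hence they have the same mean as $Y$, and $\|Y_{\eps,n}\|_q\le\|Y\|_q$ for $q\ge1$~\cite[Chapter~4]{Janson}. They converge to $Y$ in $L^2$ as $n\to\infty$ and then $\eps\to0$. The function $\log Y_{\eps,n}$ of $\xi$ is smooth, convex and Lipschitz.

\begin{lem}\label{lem:negative}
For every partition function, $p\mapsto\log\|Y\|_p$ is finite and convex on $\R$, and
\begin{equation}\label{eq:negative}
\|Y\|_p\ge\EE[Y]\,\bigl(\EE[Y]/\|Y\|_2\bigr)^{1-p},\qquad p\le1.
\end{equation}
For $q\in\R$, $t\ge\frac12$ and $x,y\in X$,
\begin{equation}\label{eq:kernel}
\sk_t(x,y):=e^{-C_qt-C_q(d(x,y)^{d_w}/t)^{1/(d_w-1)}}\le\|\cZ_{0,t}(x,y)\|_q\le e^{C_qt-2d(x,y)}.
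\end{equation}
Bounds of the same form hold for $Y_t(x,y)$.
\end{lem}

\begin{proof}
Chen's theorem~\cite[Theorem~1]{WKC} states that $p\mapsto\log\|e^{F(\xi)}\|_p$ is convex on $\R$ when $\xi$ is a standard Gaussian vector and $F$ is convex with all exponential moments. It applies to the approximants, and comparison with the chord through $p=1$ and $p=2$ gives~\eqref{eq:negative} for them. Their moments of each real order are therefore bounded, and both assertions pass to the limit.

The upper bound in~\eqref{eq:kernel} follows from Proposition~\ref{prop:input}(i) and~\eqref{eq:HK}, since $ct(d/t)^{d_w/(d_w-1)}\ge2d-Ct$. The variable $\cZ_{0,t}(x,y)$ is the $L^2$ limit, as $s\downarrow0$, of the partition functions $\EE[\cZ_{0,t}(x,y)\mid\cG_{s,t}]=U_{s,t}p_s(\cdot,y)(x)$. So it satisfies~\eqref{eq:negative}, and~\eqref{eq:HK} gives the lower bound. Minkowski's inequality and its reverse transfer both bounds to $Y_t(x,y)$.
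\end{proof}

By the same uniform integrability, an inequality between norms of finite sums and products of partition functions need only be proved for approximants.

Call a family of partition functions with times $t\ge1$ \emph{tame} if $\EE[Y]\ge e^{-Ct}$ and $\|Y^{(b)}\|_q\le e^{C_{b,q}t}$ for all $b>0$ and $q\ge1$. Examples are $U_t\1(x)$, $\langle\chi_x,U_t\1\rangle$, and $Y_t(y,z)$ with $d(y,z)\le Kt$ for a fixed $K$. In statements about a tame family, the constants may depend on those in this definition.

\begin{lem}\label{lem:tame}
The members of a tame family and their approximants satisfy
\begin{equation}\label{eq:tame}
\bigl|\log\|Y\|_q\bigr|\le C_qt\quad(q\in\R),\qquad\bigl|\log\|Y\|_q-\EE\log Y\bigr|\le C|q|t\quad(|q|\le1).
\end{equation}
The approximants also satisfy $\EE\exp(|\nabla\log Y|^2)\le e^{Ct}$.
\end{lem}

\begin{proof}
The first bound follows from~\eqref{eq:negative}, and the second from the first by convexity. In~\eqref{eq:approx}, $|\nabla\log Y|^2$ is the average of $a\cdot a'$ over two independent samples from $Y^{-1}e^{a\cdot\xi-|a|^2/2}\pi(da)$. By Jensen's inequality,
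\[
\EE\bigl[Y^2e^{2|\nabla\log Y|^2}\bigr]\le\iint e^{3a\cdot a'}\pi(da)\pi(da')=\|Y^{(\sqrt3)}\|_2^2.
\]
Cauchy--Schwarz then gives $\EE\exp(|\nabla\log Y|^2)\le\|Y^{(\sqrt3)}\|_2/\|Y\|_{-2}\le e^{Ct}$.
\end{proof}

Distant regions are not independent when $\alpha>0$. The next lemma is a sufficient substitute. Its proof uses a Gaussian form of Newman's covariance inequality~\cite{Newman}.

\begin{lem}\label{lem:decor}
Fix $t\ge1$ and $R<\infty$, and let $\phi$ be the logarithm or a real power. Then $\Cov\bigl(\phi(Y_t(y,z)),\phi(Y_t(y',z'))\bigr)\to0$ as $d(y,y')\to\infty$, uniformly over $d(y,z)\le R$ and $d(y',z')\le R$.
\end{lem}

\begin{proof}
Call the two variables $Y,Y'$. Their moments of each real order are uniformly bounded, so by truncation we may replace $\phi$ by a smooth Lipschitz function. We use the identity
\[
\Cov(F,F')=\int_0^1\EE\bigl\langle\nabla F(W),\nabla F'(rW+\sqrt{1-r^2}\,\widetilde W)\bigr\rangle_\cH\,dr,
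\]
where $\nabla$ is the Malliavin derivative and $\widetilde W$ is an independent copy of $W$. For $F=Y_\eps$ and $F'=Y'_\eps$ the bracket is nonnegative, because $G^\eps\ge0$. The chain rule therefore gives
\[
|\Cov(\phi(Y_\eps),\phi(Y'_\eps))|\le\|\phi'\|_\infty^2\Cov(Y_\eps,Y'_\eps).
\]
The last covariance is the integral of $e^A-1\le A^{1/2}e^{3A/2}$ over pairs of paths, where $A=\int_0^tG^\eps(B_s,B_s')\,ds$. The integral of $e^{3A}$ is at most $\|Y^{(\sqrt3)}\|_2\|Y'^{(\sqrt3)}\|_2\le e^{Ct}$. For $\eps\le1$, the integral of $A$ is at most
\[
C\int_0^{t+1}\sup\{G^s(a,a'):d(a,a')\ge d(y,y')-2\}\,ds.
\]
This tends to zero by~\eqref{eq:HK} and dominated convergence. Apply Cauchy--Schwarz and let $\eps\to0$.
\end{proof}

\section{Existence of the Lyapunov exponents}\label{sec:existence}

We prove the first half of Theorem~\ref{thm:A} in the following form. Put
\[
S_t(x)=\int e^{-d(x,y)}U_t\1(y)\,d\mu(y).
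\]

\begin{thm}\label{thm:exist}
For every $p\in\R$ there is $\gamma_p\in\R$ such that $t^{-1}\log\|\int U_tu_0\,d\fm\|_p\to\gamma_p$ for every $u_0$ and every nonzero finite measure $\fm$ with bounded support. The function $p\mapsto\gamma_p$ is convex. For all $t\ge2$ and $x\in X$,
\begin{equation}\label{eq:uniform}
\max\bigl(\log\|S_t(x)\|_p,\ \log\|U_{t+1}\1(x)\|_p\bigr)\le\gamma_pt+C_p\sqrt{t\log t}.
\end{equation}
\end{thm}

\subsection{A replica inequality}

The next proposition says that little is lost when independent copies of a sum are all forced to use the same term.

\begin{prop}\label{prop:replica}
Let $Y_1,\dots,Y_N$ be members of a tame family with the same time $t$. Let $(Y_i^j)_{i\le N}$, $1\le j\le k$, be independent copies of this vector, and put $S=\sum_i\prod_jY_i^j$. For every $p\in\R$,
\[
\log\Bigl\|\sum_iY_i\Bigr\|_p\le\frac1k\log\|S\|_p+C_p\bigl(\sqrt{t\log N}+\log N\bigr),
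\]
with $C_p$ independent of $k$. For $p\ge0$, one may replace $\frac1k\log\|S\|_p$ by the smaller quantity $\max_i\log\|Y_i\|_p$.
\end{prop}

\begin{proof}
For $p>0$, use $\|\sum_iY_i\|_p\le N^{1+1/p}\max_i\|Y_i\|_p$.

Let $p=-r<0$, and pass to approximants. Then $F_i=\log Y_i$ is a function on Gaussian space $\R^n$, and $\log S$ is a convex function on $(\R^n)^k$. Let $Q$ have density proportional to $S^{-r}$ with respect to the Gaussian measure. By symmetry its $k$ marginals all equal one measure $Q_1$. Put
\[
h=\Ent(Q_1),\qquad M=\max_i\EE_{Q_1}F_i.
\]
Relative entropy with respect to a product measure is superadditive, so $\Ent(Q)\ge kh$. Also $\EE_Q\log S\ge kM$. The equality case of~\eqref{eq:Gibbs} gives
\begin{equation}\label{eq:Mh}
M+h/r\le k^{-1}\log\|S\|_{-r}.
\end{equation}
Since $S\le\prod_j\sum_iY_i^j$, the right side is at most $\log\EE\sum_iY_i\le Ct+\log N$. On the other hand, \eqref{eq:Gibbs} and~\eqref{eq:tame} give $M+h/(2r)\ge\log\|Y_1\|_{-2r}\ge-C_rt$. Subtracting, we find $h\le C_r(t+\log N)$. With $\Gamma=\max_i|\nabla F_i|$, the entropy inequality and Lemma~\ref{lem:tame} now yield
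\[
\EE_{Q_1}\Gamma^2\le h+\log\EE e^{\Gamma^2}\le C_r(t+\log N).
\]

Caffarelli's theorem~\cite{Caff} states that a probability measure with a log-concave density with respect to the standard Gaussian measure is its image under a $1$-Lipschitz map. This applies to $Q$. Hence $Q_1$ is the law of $T(\xi)$, with $\xi$ standard Gaussian in $\R^{nk}$ and $T$ a $1$-Lipschitz map. Pisier's inequality~\cite[Theorem~2.2]{Pisier} states that
\[
\EE\Phi\bigl(G(\xi)-\EE G(\xi)\bigr)\le\EE\Phi\bigl(\tfrac\pi2\nabla G(\xi)\xi'\bigr)
\]
for $\Phi$ convex, $G$ a Lipschitz vector-valued map, and $\xi'$ an independent copy of $\xi$. Take $G=(F_i\circ T)_i$ and $\Phi=\max$. The usual bound for the maximum of $N$ Gaussian variables gives
\[
\EE_{Q_1}\max_iF_i\le M+\frac\pi2\sqrt{2\log N}\;\EE_{Q_1}\Gamma\le M+C_r\sqrt{(t+\log N)\log N}.
\]
Finally, $\log\|\sum_iY_i\|_{-r}\le\log N+\EE_{Q_1}\max_iF_i+h/r$ by~\eqref{eq:Gibbs}. Together with~\eqref{eq:Mh}, this proves the claim for $p<0$.

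For $p=0$, use the last display with $Q_1$ equal to the Gaussian measure.
\end{proof}

\subsection{Gluing and localization}

Let $t,s,s'\ge1$ and $T=s+k(t+1)-1+s'$. Divide $(0,T)$ into an initial \emph{gap} of length $s$, then $k$ \emph{blocks} of length $t$ separated by gaps of length $1$, then a final gap of length $s'$. Let $U^j$ be the solution operator of the $j$-th block, and let $\cA$ be generated by the noise in the blocks. Put
\begin{equation}\label{eq:zigzag}
Y^j(y,z)=\langle\chi_y,U^j\chi_z\rangle\quad(j\text{ odd}),\qquad Y^j(y,z)=\langle\chi_z,U^j\chi_y\rangle\quad(j\text{ even}).
\end{equation}
By Proposition~\ref{prop:input}(i), the families $Y^j(\cdot,\cdot)$ are independent copies of $Y_t(\cdot,\cdot)$.

\begin{lem}\label{lem:glue}
Let $p\in\R$, and let $\sk_s$ denote the integral operator with the kernel~\eqref{eq:kernel} for $q=\min(p,0)$. There is $c_p\in(0,1]$, equal to $c_0$ for $p\ge0$, such that for all $a,b,y,z\in X$,
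\[
\|\cZ_{0,T}(a,b)\|_{p|\cA}\ge c_p^k\;\sk_{s'}\chi_w(a)\;\sk_s\chi_z(b)\prod_{j=1}^kY^j(y,z).
\]
Here $w=y$ if $k$ is odd and $w=z$ if $k$ is even.
\end{lem}

\begin{proof}
We may assume $p\le0$. Write $\cZ_{0,T}$ as the composition of the kernels of the blocks and gaps. The gap kernels are independent of each other and of $\cA$. By the reverse Minkowski inequality and~\eqref{eq:kernel}, the conditional norm is at least the same composition with each gap kernel replaced by the corresponding $\sk$. For every $v\in X$ we have $\sk_1\ge c_p\,\chi_v\otimes\chi_v$. Use this in the inner gaps with $v=y,z,y,\dots$ in turn.
\end{proof}

Let $\Xi_T=\int U_Tu_0\,d\fm$ be as in Theorem~\ref{thm:exist}. Fix $t\ge1$ and a finite set $\mathcal I\subset X^2$. Every large $T$ has the above form with $s'=1$ and $1\le s<t+2$. Integrate Lemma~\ref{lem:glue}, at the order $\min(p,0)$, by the reverse Minkowski inequality, and average over $\mathcal I$. This gives
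\begin{equation}\label{eq:glue}
\|\Xi_T\|_{p|\cA}\ge c_*\,c_p^k\sum_{(y,z)\in\mathcal I}\prod_{j=1}^kY^j(y,z),
\end{equation}
where $c_*>0$ does not depend on $T$.

\begin{lem}\label{lem:local}
For every $p\in\R$ there is $K=K_p$ such that, for $t\ge2$ and $x\in X$,
\[
\|U_{t+1}\1(x)\|_p\le C_p\|S_t(x)\|_p\le C_p'\Bigl\|\sum_{y,z\in\sN\cap B(x,Kt)}Y_t(y,z)\Bigr\|_p.
\]
\end{lem}

\begin{proof}
The first inequality follows from~\eqref{eq:kernel} and Minkowski's inequality of order $\max(p,1)$, applied conditionally on $\cG_{0,t}$.

Next, $S_t(x)\le e\sum_{y,z\in\sN}e^{-d(x,y)}Y_t(y,z)=e(A+A')$, where $A$ collects the terms with $y,z\in B(x,Kt)$. The terms of $A'$ satisfy $d(x,y)+d(y,z)\ge Kt$, while $A$ contains a term with $y=z$ and $d(x,y)<1$. Lemma~\ref{lem:negative} thus gives, for all real $q$ and with constants independent of $K\ge1$,
\[
e^{-C_qt}\le\|A\|_q\le\|A+A'\|_q\le e^{C_qt},\qquad\|A'\|_2\le e^{Ct-Kt/2}.
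\]
For $p\ne0$ we have $|(A+A')^p-A^p|\le|p|A'\bigl(A^{p-1}+(A+A')^{p-1}\bigr)$. By Cauchy--Schwarz, $\EE(A+A')^p/\EE A^p\in[\frac12,2]$ once $K$ is large. For $p=0$, use $\log(A+A')\le\log A+A'/A$.
\end{proof}

The sum in Lemma~\ref{lem:local} has at most $C(Kt)^{2d_h}$ terms, which belong to a tame family. In particular, the last assertion of Proposition~\ref{prop:replica} gives
\begin{equation}\label{eq:bestpair}
\log\|U_{t+1}\1(x)\|_p\le\max_{y,z\in\sN\cap B(x,Kt)}\log\|Y_t(y,z)\|_p+C_p\sqrt{t\log t},\qquad p\ge0.
\end{equation}

\subsection{Proof of existence of the moment exponents}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\underline\gamma=\liminf_{T\to\infty}T^{-1}\log\|\Xi_T\|_p$. By~\eqref{eq:kernel}, $|\underline\gamma|\le C_p$. Fix $t\ge2$ and $x\in X$, and let $\mathcal I=(\sN\cap B(x,Kt))^2$. Take $p$-norms in~\eqref{eq:glue}, apply Proposition~\ref{prop:replica} and let $T\to\infty$. Since $T/k\to t+1$, we obtain
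\[
(t+1)\underline\gamma\ge\log c_p+\log\Bigl\|\sum_{\mathcal I}Y_t(y,z)\Bigr\|_p-C_p\sqrt{t\log t}.
\]
By Lemma~\ref{lem:local}, estimate~\eqref{eq:uniform} holds with $\underline\gamma$ in place of $\gamma_p$.

Now let $\Xi'$ be defined by any admissible data $(u_0',\fm')$. The conditional Minkowski inequality gives $\|\Xi'_{t+1}\|_p\le C_*\|S_t(o)\|_p$ with $C_*$ independent of $t$. Hence $\limsup_tt^{-1}\log\|\Xi'_t\|_p\le\underline\gamma$. As both sets of data are arbitrary, the limits exist and coincide. Convexity follows from Lemma~\ref{lem:negative}.
\end{proof}

\subsection{The almost sure exponent}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Put $S'_n=\langle\chi_x,U_nu_0\rangle$. Apply Theorem~\ref{thm:exist}, Markov's inequality and the Borel--Cantelli lemma, with $p>0$ for $S_n(x)$ and with $p<0$ for $S'_n$. Since $\gamma_p$ is continuous at $0$, almost surely
\begin{equation}\label{eq:integer}
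\limsup_nn^{-1}\log S_n(x)\le\gamma_0\le\liminf_nn^{-1}\log S_n'.
\end{equation}

To pass to real times, let $s,s'\in[1,2]$ and write $\cZ_{0,s}(x,y)=U_{1/2,s}F(x)$ with $F=\cZ_{0,1/2}(\cdot,y)$. Split $F=\min(F,M)+(F-M)_+$. Apply Proposition~\ref{prop:input}(iii) conditionally to the first part, and bound the second by $F^2/M$. For $q\ge2$ this gives
\[
\|\cZ_{0,s}(x,y)-\cZ_{0,s'}(x,y)\|_q\le C_q\bigl(M|s-s'|^\vartheta+M^{-1}\bigr).
\]
Optimizing in $M$ and taking the geometric mean with~\eqref{eq:kernel}, we bound the left side by $C_q|s-s'|^{\vartheta/4}e^{-d(x,y)}$.

Let $f\ge0$ satisfy $\int e^{-d(x,y)}f(y)\,d\mu(y)\le1$, and put $v(s)=U_sf(x)$. Then $\|v(s)\|_q\le C_q$ and $\|v(s)-v(s')\|_q\le C_q|s-s'|^{\vartheta/4}$. Kolmogorov's criterion gives $\EE\sup v\le C$, the supremum being over rational $s\in[1,2]$. If also $\langle\chi_x,f\rangle=1$, then $\|1/v(s)\|_q\le C_q$ by~\eqref{eq:kernel}. So $1/v$ satisfies the same increment bounds, and $\EE\sup(1/v)\le C$.

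Apply these two bounds conditionally on $\cG_{0,n}$, with $f=U_n\1/S_n(x)$ and $f=\chi_xU_nu_0/S_n'$ respectively. By Borel--Cantelli and continuity of $u$, almost surely for all large $n$,
\[
n^{-2}S_n'\le u(n+s,x)\le n^2\|u_0\|_\infty S_n(x),\qquad 1\le s\le2.
\]
Now use~\eqref{eq:integer}.
\end{proof}

\section{Upper and lower bounds, and intermittency}\label{sec:bounds}

\subsection{Coarse graining and fractional moments}

Let $t\ge1$ and $L=J(t+1)$. Divide $(0,L)$ into $J$ blocks of length $t$, each followed by a gap of length $1$. Fix $x\in X$. For $\by\in\sN^J$, let $Z(\by)$ be obtained from $U_L\1(x)$ by multiplying the solution by $\1_{A_{y_j}}$ at the end of the $j$-th block, for every $j$. Thus $U_L\1(x)=\sum_\by Z(\by)$. For $q\in(0,1]$ and $y\in\sN$, define the local rate
\[
g_{t,q}(y)=\frac1{q(t+1)}\log\Bigl(C_1q^{-d_h}\sum_{z\in\sN}\EE\bigl[Y_t(y,z)^q\bigr]\Bigr).
\]
By Lemma~\ref{lem:negative}, it is a bounded function of $y$.

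\begin{lem}\label{lem:coarse}
For a suitable structural constant $C_1$, the following hold.
\begin{enumerate}
\item We have
\[
\sum_\by\EE[Z(\by)^q]\exp\Bigl(-q(t+1)\sum_jg_{t,q}(y_j)\Bigr)\le1.
\]
In particular $\log\|U_L\1(x)\|_q\le L\sup g_{t,q}$, and so $\gamma_q\le\sup g_{t,q}$. The two bounds at time $L$ remain valid if the noise in each block is given the same Cameron--Martin shift and $g_{t,q}$ is computed with the shifted noise.
\item If $t\ge C$ and $q=t^{-1/2}$, then $(t+1)g_{t,q}(y)\le\EE\log U_{t+1}\1(y)+C\sqrt t\log t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Taking the conditional expectation given the blocks replaces each gap by $P_1$. By Jensen's inequality this can only increase the $q$-th moment. Use $1\le\sum_z\chi_z$ and
\[
p_1(a,b)\1_{A_y}(b)\le Ce^{-d(a,y)}\chi_y(b)\le C'\sum_{z\in\sN}\chi_z(a)e^{-d(z,y)}\chi_y(b).
\]
Subadditivity of the $q$-th power and independence of the blocks give, with $z_{J+1}=x$,
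\[
\EE[Z(\by)^q]\le\sum_{z_1,\dots,z_J}\prod_{j=1}^JCe^{-qd(z_{j+1},y_j)}\,\EE[Y_t(y_j,z_j)^q].
\]
Insert the weights and sum in the order $z_1,y_1,z_2,y_2,\dots$, using $\sum_ye^{-qd(z,y)}\le Cq^{-d_h}$. The argument uses only that the blocks are independent and identically distributed and that the gaps are unshifted.

(ii) Put $\bar Y=\langle\chi_y,U_t\1\rangle\ge Y_t(y,z)$. The points $z$ with $d(y,z)>t^2$ contribute at most $Cq^{-d_h}e^{q(Ct-t^2)}$ to the sum, which is less than $\EE\bar Y^q$ for large $t$. So the sum is at most $Ct^{2d_h}\EE\bar Y^q$. By~\eqref{eq:tame}, $\log\EE\bar Y^q\le q\,\EE\log\bar Y+C$. Finally, $\EE\log\bar Y\le\EE\log U_{t+1}\1(y)+C$ by~\eqref{eq:kernel} and the conditional reverse Minkowski inequality.
\end{proof}

We shall lower the noise on a ball. Let $h=-\eta\1_{(0,t)}\1_{B(x_0,r)}$ with $\eta>0$ and $r\ge4$. For $y\in B(x_0,r/4)$ and every $z$,
\begin{equation}\label{eq:shift}
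\EE[D_hY_t(y,z)]\le Ce^{-c\eta tr^{2\alpha d_w}}+Ce^{-c(r^{d_w}/t)^{1/(d_w-1)}}.
\end{equation}
To see this, apply Proposition~\ref{prop:input}(iv) with $V=V_{\1_{B(x_0,r)}}\ge0$, and use Jensen's inequality in the form
\[
e^{-\eta\int_0^tV(B_s)\,ds}\le\frac1t\int_0^te^{-\eta tV(B_s)}\,ds.
\]
The two terms in~\eqref{eq:shift} correspond to $B_s\in B(x_0,r)$ and to $B_s\notin B(x_0,r)$. The probability of the second event is bounded by integrating~\eqref{eq:HK}.

\begin{prop}\label{prop:half}
There is a structural integer $t$ such that $\sup g_{t,1/2}\le-c$. Hence $\gamma_{1/2}\le-c$.
\end{prop}

\begin{proof}
In~\eqref{eq:shift}, take $x_0=y$, $r=t^{(2-\nu)/d_w}$ and $\eta=(tr^{d_h+2\alpha d_w})^{-1/2}$. Then
\[
\|h\|_\cH^2\le C,\qquad\eta tr^{2\alpha d_w}=t^{(1-\nu)^2/2},\qquad r^{d_w}/t=t^{1-\nu}.
\]
By Cauchy--Schwarz, $\EE[Y_t(y,z)^{1/2}]^2\le\EE[D_hY_t(y,z)]\,\EE[D_h^{-1}]\le Ce^{-ct^c}$. Use this when $d(y,z)\le t^2$, and $\EE[Y_t(y,z)^{1/2}]\le e^{Ct-d(y,z)}$ otherwise. Then
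\[
\sum_z\EE[Y_t(y,z)^{1/2}]\le Ct^{2d_h}e^{-ct^c}+Ce^{Ct-t^2/2},
\]
which tends to zero as $t\to\infty$.
\end{proof}

\subsection{Negative orders and the two-sided bounds}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Put $\Lambda(t)=\limsup_{x\to\infty}\EE\log U_t\1(x)$. By~\eqref{eq:tame} and Jensen's inequality, $-Ct\le\Lambda(t)\le0$ for $t\ge1$.

\emph{Lower bound.} Fix $p<0$ and $t\ge2$. By~\eqref{eq:bestpair} at order $0$, there are pairs $(y,z)$ arbitrarily far from $o$ with $d(y,z)\le Ct$ and
\[
\EE\log Y_t(y,z)\ge\Lambda(t+1)-C\sqrt{t\log t}.
\]
By Lemma~\ref{lem:decor}, we can choose a set $\mathcal I_N$ of $N$ such pairs so that the variance of $F_N=N^{-1}\sum_{\mathcal I_N}\log Y_t(y,z)$ tends to zero as $N\to\infty$. By Jensen's inequality, each exponential moment of $F_N$ is bounded in $N$. Hence $\log\|e^{F_N}\|_p-\EE F_N\to0$.

A sum is at least the geometric mean of its terms. So the sum over $\mathcal I_N$ in~\eqref{eq:glue} dominates a product of $k$ independent copies of $e^{F_N}$, and $(t+1)\gamma_p\ge\log c_p+\log\|e^{F_N}\|_p$. Letting $N\to\infty$ gives
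\[
(t+1)\gamma_p\ge\log c_p+\Lambda(t+1)-C\sqrt{t\log t}.
\]
Therefore $\gamma_p\ge\limsup_t\Lambda(t)/t$ for every $p<0$.

\emph{Upper bound.} Fix a large $t$ and $q=t^{-1/2}$. By Lemma~\ref{lem:coarse}(ii), all but finitely many $y\in\sN$ satisfy
\begin{equation}\label{eq:far}
(t+1)g_{t,q}(y)\le\Lambda(t+1)+C\sqrt t\log t.
\end{equation}
Shift the noise by $h=-r\1_{(0,t)}\1_{B(o,r)}$. Since $\langle\varphi_B^\eps,h\rangle_\cH\le0$, Proposition~\ref{prop:input}(ii) shows that the shift decreases each $\EE[Y_t(y,z)^q]$. For fixed $y$, the shifted sum over $z$ tends to zero as $r\to\infty$, by~\eqref{eq:shift} and dominated convergence. So for some $r$, the shifted rate satisfies~\eqref{eq:far} at every $y$.

Let $Q$ be the law with this shift in each of the $J$ blocks. Its entropy is $J\|h\|_\cH^2/2$. By~\eqref{eq:Gibbs} and Lemma~\ref{lem:coarse}(i), for $p<0$,
\[
\log\|U_L\1(x)\|_p\le J\Bigl(\Lambda(t+1)+C\sqrt t\log t+\frac{\|h\|_\cH^2}{2|p|}\Bigr).
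\]
Let $J\to\infty$, then $p\to-\infty$, then $t\to\infty$. We get $\gamma_{-\infty}\le\liminf_t\Lambda(t)/t$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:B}]
Since $\EE U_t\1(x)=1$, we have $\gamma_1=0$. For $p\le\frac12$, Theorem~\ref{thm:C}(i) and Proposition~\ref{prop:half} give
\[
-C\le\gamma_{-\infty}\le\gamma_p\le\gamma_{1/2}\le-c.
\]
The function $p\mapsto\lambda_p$ is convex by H\"older's inequality, and $\lambda_1=0$. Hence for $\frac12\le p\le2$ with $p\ne1$,
\[
c\le-2\lambda_{1/2}\le\frac{\lambda_p}{p-1}\le\lambda_2\le C.
\]
The range $p\ge2$ is~\eqref{eq:BCCK}. All these constants are structural, so the scaling of Subsection~\ref{sec:scaling} restores the factor $\beta^{2\theta}$.
\end{proof}

\subsection{High orders}\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
In this proof we rescale so that $(p-1)\beta^2=1$.

\emph{Lower bound.} We use the Gaussian test of~\cite[Lemma~4.1]{BCCK}. Let $f$ be admissible for $\sM$. We may assume $f\ge0$. Take $Y=\langle f,U_tf\rangle$ and $\psi=f^2/\beta$ in Proposition~\ref{prop:input}(iv). Jensen's inequality for the spectral measure of $f$ gives
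\[
\EE[D_hY]=\langle f,e^{t(\Delta+V_{f^2})}f\rangle\ge\exp\bigl(t\|f^2\|_\cW^2-t\cE(f,f)\bigr).
\]
Since $\|D_h\|_{p/(p-1)}=\exp(t\|f^2\|_\cW^2/2)$, H\"older's inequality and Theorem~\ref{thm:exist} give $\gamma_p\ge\sM(1)$.

\emph{Removing small scales.} Let $p\ge2$, let $t$ be an integer, and let $Y=Y_t(o,o)$. Let $\bP$ be the finite measure $\int\chi_o(x)\bE_x[\chi_o(B_t)\,\cdot\,]\,d\mu(x)$ on paths. Fix $0<\delta<\eps\le1$ and $0<\kappa<\frac14$. Put
\[
\varphi_B=\varphi_B^\eps=P_{\eps-\delta}\varphi_B^\delta,\qquad r_B=(1-P_{2(\eps-\delta)})^{1/2}\varphi_B^\delta.
\]
If $\widetilde W$ is an independent copy of $W$, the process $W(\varphi_B^\delta)$ has the law of $W(\varphi_B)+\widetilde W(r_B)$. Make this substitution in $Y_\delta$ and drop the factor $e^{-\beta^2\|\varphi_B\|^2/2}\le1$.

By Nelson's hypercontractivity~\cite[Chapter~5]{Janson}, the $L^p$ norm in $\widetilde W$ at coupling $\beta=(p-1)^{-1/2}$ is at most the $L^2$ norm at coupling $1$. Together with H\"older's inequality on pairs of paths, this gives
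\[
\|Y_\delta\|_{p|W}\le\Bigl(\iint e^{\beta W(\varphi_B)+\beta W(\varphi_{B'})+\langle r_B,r_{B'}\rangle_\cH}\,d\bP\,d\bP\Bigr)^{1/2}\le e^{\Phi(W)}\mathcal R^{\kappa/2},
\]
where
\[
\Phi(W)=(1-\kappa)\log\int e^{\beta W(\varphi_B)/(1-\kappa)}\,d\bP,\qquad\mathcal R=\iint e^{\langle r_B,r_{B'}\rangle_\cH/\kappa}\,d\bP\,d\bP.
\]

Fix $B'$. Then $\langle r_B,r_{B'}\rangle_\cH=\int_0^tV_s(B_s)\,ds$ with $V_s=(G^\delta-G^\eps)(\cdot,B_s')$. Applying $P_a$ in one variable turns $G^\delta$ into $G^{\delta+a/2}$. Also, by the spectral theorem,
\[
|G^a-G^{a+b}|(x,y)=\bigl|\langle p_{a/2}(x,\cdot),P_a(1-P_{2b})p_{a/2}(y,\cdot)\rangle_\cW\bigr|\le Ca^{-\nu}\min(1,b/a).
\]
Thus $P_a|V_s|\le Ca^{-\nu}$ and $|P_aV_s|\le Ca^{-\nu}\min(1,\eps/a)$. For $A=\int_0^1V_{j+s}(B_s)\,ds$, the Markov property now gives
\[
\bE_xA^2\le C\eps^{1-\nu},\qquad\bE_x|A|^k\le\frac{k!\,C^k}{\Gamma(1+k(1-\nu))}.
\]
Hence $\bE_xe^{A/\kappa}\le1+\kappa^{-1}\bE_x[|A|e^{|A|/\kappa}]\le1+C_\kappa\eps^{(1-\nu)/2}$. Iterating over unit intervals,
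\[
\log\mathcal R\le C+C_\kappa\eps^{(1-\nu)/2}\,t.
\]

\emph{The smooth part.} The dual form of Talagrand's Gaussian transport inequality~\cite{Tal} is $\log\EE e^{F(\xi)}\le\EE\sup_h\bigl(F(\xi+h)-|h|^2/2\bigr)$. We apply it to $p\Phi$. Strictly speaking, we first project $\varphi_B$ on $n$ coordinates and then use Fatou's lemma; the bounds below are uniform in $n$. By H\"older's inequality,
\[
\Phi(W+h)\le\kappa\log\int e^{\beta W(\varphi_B)/\kappa}\,d\bP+(1-2\kappa)\log\int e^{\beta\langle\varphi_B,h\rangle_\cH/(1-2\kappa)}\,d\bP.
\]
The first term has mean at most $C+C\beta^2\eps^{-\nu}t/\kappa$.

In the second term we may assume, by continuity, that $h$ is a step function of time. The integral is then a Feynman--Kac integral with the bounded potentials $v_s(x)=\langle p_\eps(x,\cdot),h(s)\rangle_\cW$, which satisfy $\int v_sf^2\,d\mu\le\|f^2\|_\cW\|h(s)\|_\cW$. Bound the $L^2$ operator norm on each step by the Rayleigh--Ritz principle. The second term minus $\|h\|_\cH^2/(2p)$ is then at most
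\[
C+\int_0^t\sup_f\Bigl(\beta\|f^2\|_\cW\|h(s)\|_\cW-\frac{\|h(s)\|_\cW^2}{2p}-(1-2\kappa)\cE(f,f)\Bigr)ds\le C+t(1-2\kappa)\,\sM\Bigl(\frac{p\beta^2}{1-2\kappa}\Bigr).
\]
Letting $\delta\to0$ and $t\to\infty$, we conclude that
\[
\gamma_p\le(1-2\kappa)\,\sM\Bigl(\frac p{(p-1)(1-2\kappa)}\Bigr)+\frac{C\eps^{-\nu}}{\kappa(p-1)}+C_\kappa\eps^{(1-\nu)/2}.
\]

The function $\sM$ is convex. It is nonnegative because $0$ is in the spectrum of $\Delta$, by~\eqref{eq:HK}. Also $\sM(2)\le\gamma_3(1)\le C$, by the lower bound and~\eqref{eq:BCCK}. So $\sM(1+s)\le\sM(1)+Cs$ for $0\le s\le1$. Choose $\kappa$ small, then $\eps$ small, then $p$ large. This shows that $\gamma_p-\sM(1)\to0$ at a structural rate. Since $\gamma_p\ge c$ by~\eqref{eq:BCCK}, the ratio tends to $1$ at a structural rate, hence uniformly in the original $\beta$.
\end{proof}

\subsection{Intermittency at all positive orders}

It remains to prove the strict increase in Theorem~\ref{thm:B}. Since $\gamma_p$ is convex and nondecreasing, it suffices to show that $\gamma_p>\gamma_0$ for arbitrarily small $p>0$. As the space is not homogeneous, we prove a local form of this inequality.

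Call $p\in(0,1]$ \emph{favorable} if there are an integer $t\ge1$ and numbers $q\in(0,1]$, $\delta>0$, $R<\infty$ with the following property. For each $v\in\sN$ there are an integer $1\le m_v\le R$ and points $y_v,z_v\in B(v,R)$ such that $\zeta_v=\log\bigl(c_0Y_{m_v}(y_v,z_v)\bigr)$ satisfies
\begin{equation}\label{eq:favorable}
\frac{\log\|e^{\zeta_v}\|_p}{m_v+1}\ge g_{t,q}(v)+\delta.
\end{equation}
The left side is at most $\gamma_p$ by~\eqref{eq:glue}, and $\sup g_{t,q}\ge\gamma_q\ge\gamma_0$ by Lemma~\ref{lem:coarse}. So $\gamma_p>\gamma_0$ for every favorable $p$. The order $1$ is favorable, by Proposition~\ref{prop:half} and the bound $\EE Y_m(v,v)\ge cm^{-d_h/d_w}$. The next proposition therefore completes the proof of Theorem~\ref{thm:B}.

\begin{prop}\label{prop:boost}
Let $N_0=4d_h+4$. If $p$ is favorable, then so is $p''=\bigl(1-\frac1{16N_0}\bigr)p$.
\end{prop}

\begin{proof}
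Put $p'=(1-\frac1{8N_0})p<p''$. Let $L=J(t+1)$ be large and fix $x\in\sN$. Set
\[
k=\lceil L^{2/3}\rceil,\qquad\bar g=L^{-1}\EE\log U_L\1(x)\in[-C,0].
\]
Below, asymptotic notation refers to $L\to\infty$ and is uniform in all points. The constants $c_*,C_*$ may depend on the data in~\eqref{eq:favorable}, but not on $L$ or $x$. We shall find an integer $L'\in[L,2L]$, depending on $x$, such that
\begin{equation}\label{eq:gain}
\log\|U_{L'}\1(x)\|_{p''}\ge\bar gL'+k.
\end{equation}

\emph{Step 1: types.} For $v\in\sN$ put
\[
\rho_v=\frac{e^{p\zeta_v}}{\EE e^{p\zeta_v}},\qquad a_v=\EE[\rho_v\zeta_v],\qquad H_v=\EE[\rho_v\log\rho_v]=p\bigl(a_v-\log\|e^{\zeta_v}\|_p\bigr).
\]
Each exponential moment of $\zeta_v$ is bounded in $v$, so $0\le H_v\le C_*$. Let $h_v$ be the smallest multiple of $p\delta$ strictly larger than $H_v$. The \emph{type} $(m_v,h_v)$ takes finitely many values. Call $v$ \emph{good} if $g_{t,q}(v)\ge\bar g-\delta/2$. By~\eqref{eq:favorable}, a good point satisfies
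\begin{equation}\label{eq:good}
a_v\ge(m_v+1)\bar g+\delta+H_v/p\ge(m_v+1)\bar g+h_v/p.
\end{equation}

By~\eqref{eq:HK}, we can fix a structural $s_0\ge1$ so large that the kernels $\sk$ of order $0$ satisfy
\begin{equation}\label{eq:dominate}
\sk_{s'}\chi_w(a)\,\sk_1\chi_z(b)\ge c_*\,p_1(a,b)\1_{A_v}(b)
\end{equation}
for all $a,b\in X$, $v\in\sN$, $w,z\in B(v,R)$ and $s'\in[s_0,s_0+t+1]$. To a type $(m,h)$ we attach
\[
\ell=\lceil N_0h^{-1}\log L\rceil,\qquad n=\ell(m+1)+s'-1,
\]
with $s'$ chosen in this interval so that $n$ is a multiple of $t+1$. Note that $n=O(\log L)$.

\emph{Step 2: the path visits many good points.} Call $\by\in\sN^J$ \emph{bad} if fewer than $\eta J$ of its entries are good, or if some entry lies outside $B(x,L^2)$. Here $\eta>0$ is independent of $L$ and $x$, and so small that the first condition implies $\sum_jg_{t,q}(y_j)\le J(\bar g-\delta/4)$.

By Lemma~\ref{lem:coarse}(i), the sum of $Z(\by)$ over sequences of the first kind has $q$-norm at most $e^{L(\bar g-\delta/4)}$. The sum over those of the second kind has mean at most $Je^{CL-L^2}$. On the other hand, \eqref{eq:tame} at order $-L^{-1/2}$ shows that $U_L\1(x)\ge e^{\bar gL-C\sqrt L}$ with probability at least $\frac34$. So with probability at least $\frac12$, the sequences that are not bad have total weight at least $\frac12e^{\bar gL-C\sqrt L}$.

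Classify the good entries $y_j$ of such a sequence by their type and by the residue of $j$ modulo the number $n/(t+1)$ attached to this type. There are $O(\log L)$ classes, so one of them contains at least $L/\log^2L$ entries. For a given class, let $Z_*$ be the sum of $Z(\by)$ over the sequences that are not bad and have at least $L/\log^2L$ entries in it. By subadditivity of the $p'$-th power, we can fix a deterministic class with
\[
\EE Z_*^{p'}\ge e^{p'\bar gL-C\sqrt L}.
\]
This fixes $m,h,\ell,n$. Let $\cC$ be the set of good points of this type in $B(x,L^2)$, so that $|\cC|\le CL^{2d_h}$.

A \emph{label} $\iota$ consists of indices $j_1<\dots<j_k$ in the chosen residue class and points $v_1,\dots,v_k\in\cC$. Let $Z(\iota)$ be the sum of $Z(\by)$ over all $\by$ with $y_{j_i}=v_i$ for each $i$. Let $Z_*(\iota)$ be the part of this sum that belongs to $Z_*$. Since $p'\le1$, we have $Z(\iota)^{p'}\ge Z_*(\iota)Z_*^{p'-1}$ on $\{Z_*>0\}$. Each sequence in $Z_*$ matches at least $(L/(k\log^2L))^k\ge L^{k/4}$ labels. Therefore
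\begin{equation}\label{eq:labels}
\sum_\iota\EE Z(\iota)^{p'}\ge L^{k/4}e^{p'\bar gL-C\sqrt L}.
\end{equation}

\emph{Step 3: rare events.} Put $L'=L+kn$. The blocks in the chosen residue class end at times that are congruent modulo $n$. Call \emph{slots} the subintervals of $(0,L')$ of length $n$ whose endpoints lie in this congruence class. Divide each slot into $\ell$ pieces, each made of a unit gap followed by a block of length $m$, and a last gap of length $s'-1$.

In a given slot, let $\zeta_v^1,\dots,\zeta_v^\ell$ be the independent copies of $\zeta_v$ provided by~\eqref{eq:zigzag}, and let $\Sigma_v$ be their sum. Attach to each slot and each $v\in\cC$ an independent uniform variable $\omega_v$ on $(0,1)$. Define
\[
E_v=\bigl\{|\Sigma_v-\ell a_v|\le\ell^{2/3}\bigr\}\cap\bigl\{\omega_v\le e^{-\ell(h-H_v)}\bigr\}.
\]
Tilt each of the $\ell$ blocks by its copy of $\rho_v$. By Chebyshev's inequality, the first event has tilted probability $1-o(1)$. On this event the density is $e^{\ell H_v+o(\ell)}$. Hence
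\[
\PP(E_v)=e^{-\ell h+o(\ell)}=L^{-N_0+o(1)},
\]
and for $v\ne v'$, by Markov's inequality applied to the product of the two densities,
\[
\PP(E_v\cap E_{v'})\le e^{-2\ell h+o(\ell)}\,\EE[\rho_v\rho_{v'}]^\ell.
\]

By Lemma~\ref{lem:decor}, there is $R'$, independent of $L$ and $x$, such that $\EE[\rho_v\rho_{v'}]\le e^{h/2}$ when $d(v,v')>R'$. Let $E_v'$ be the event that $E_v$ occurs and that $E_{v'}$ fails for all $v'\in\cC$ with $d(v,v')>R'$. Since $|\cC|L^{-3N_0/2}\le CL^{-N_0-2}$, we still have $\PP(E'_v)=L^{-N_0+o(1)}$. By~\eqref{eq:good}, $\Sigma_v\ge n\bar g+(N_0/p-o(1))\log L$ on $E'_v$. Thus
\begin{equation}\label{eq:oneslot}
\EE\bigl[(c_*e^{\Sigma_v})^{p'};E_v'\bigr]\ge e^{p'n\bar g}L^{-N_0(1-p'/p)+o(1)}=e^{p'n\bar g}L^{-1/8+o(1)}.
\end{equation}

\emph{Step 4: insertion.} Given a label $\iota$, lengthen $(0,L)$ to $(0,L')$ by inserting an interval of length $n$ at the end of each block $j_i$. The inserted intervals are slots, and they determine $j_1,\dots,j_k$. Let $E_\iota$ be the event that $E'_{v_i}$ occurs in the $i$-th of them, for every $i$.

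Each inserted slot, together with the unit gap following it, has the structure of Lemma~\ref{lem:glue} with $s=1$. Condition on everything except the noise in the gaps of these $k$ intervals. By the reverse Minkowski inequality, Lemma~\ref{lem:glue} and~\eqref{eq:dominate}, the conditional $p'$-norm of $U_{L'}\1(x)$ is at least
\[
\widehat Z(\iota)\prod_{i=1}^kc_*e^{\Sigma_{v_i}}.
\]
Here $\Sigma_{v_i}$ refers to the $i$-th slot, and $\widehat Z(\iota)$ is $U_{L'}\1(x)$ with the operator of the $i$-th interval replaced by $P_1\1_{A_{v_i}}$. The variable $\widehat Z(\iota)$ is independent of the noise in these intervals. It has the law of $Z(\iota)$ averaged over the noise in the $k$ gaps following the blocks $j_i$. So $\EE\widehat Z(\iota)^{p'}\ge\EE Z(\iota)^{p'}$ by Jensen's inequality. With $\cN=\sum_\iota\1_{E_\iota}$, estimates~\eqref{eq:labels} and~\eqref{eq:oneslot} give
\begin{equation}\label{eq:total}
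\EE\bigl[U_{L'}\1(x)^{p'}\cN\bigr]\ge e^{p'\bar gL'}L^{k/8-o(k)}.
\end{equation}

Let $\cN_e$ be the number of events $E_v'$ that occur in the slot $e$. Then $\cN\le\prod_e(1+\cN_e)$, and the factors are independent. The points $v$ for which $E'_v$ occurs are within distance $R'$ of each other, so $\cN_e\le C_*$. Also $\PP(\cN_e\ne0)\le|\cC|L^{-N_0+o(1)}\le L^{-2}$. There are at most $2L$ slots, so $\EE\cN^r\le2$ for every fixed $r$ and large $L$. H\"older's inequality in~\eqref{eq:total}, with $r$ conjugate to $p''/p'$, now proves~\eqref{eq:gain}.

\emph{Step 5: conclusion.} By~\eqref{eq:gain} and~\eqref{eq:bestpair}, there are $y,z\in B(x,C_*L)$ with
\[
\frac1{L'}\log\|c_0Y_{L'-1}(y,z)\|_{p''}\ge\bar g+\tfrac13L^{-1/3}.
\]
By Lemma~\ref{lem:coarse}(ii), $g_{L-1,(L-1)^{-1/2}}(x)\le\bar g+CL^{-1/2}\log L$. For one sufficiently large $L$, these two inequalities give~\eqref{eq:favorable} for $p''$ at every $x\in\sN$, with $t=L-1$, $m_x=L'-1$ and $\delta=\frac14L^{-1/3}$.
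\end{proof}

\section{Large deviations}\label{sec:LDP}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Both $\gamma_p$ and $\lambda_p=p\gamma_p$ are convex. The jump of $\lambda'$ at $p$ is $p$ times the jump of $\gamma'$, and both jumps are nonnegative. So $\lambda$ is differentiable at every $p\le0$. Moreover $\lambda'(0)=\gamma_0$, $\lambda'(p)\to\gamma_{-\infty}$ as $p\to-\infty$, and $\gamma_p\to\infty$ as $p\to\infty$. The stated properties of $I$ follow. In addition, $I$ is nonincreasing on $(-\infty,\gamma_0]$, and continuous and strictly increasing on $[\gamma_0,\infty)$.

The G\"artner--Ellis theorem~\cite[Theorem~2.3.6 and Lemma~2.3.9]{DZ} gives the upper bound for closed sets. It also gives the local lower bound at each point $\lambda'(p)$ where $\lambda$ is differentiable at $p$. These points include $\gamma_0$ and the interval $(\gamma_{-\infty},\gamma_0)$. Monotonicity of $I$ covers the endpoint $\gamma_{-\infty}$. For $a>\gamma_0$, the upper bound and the strict increase of $I$ reduce the local lower bound to
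\begin{equation}\label{eq:uppertail}
\liminf_{T\to\infty}T^{-1}\log\PP\bigl(u(T,x)\ge e^{aT}\bigr)\ge-I(a).
\end{equation}

Apply~\eqref{eq:glue} with $p=-1$ and $\mathcal I=\{(o,o)\}$, and put $\zeta_j=\log(c_{-1}Y^j(o,o))$. By Markov's inequality, $u(T,x)\ge\frac12c_*e^{\zeta_1+\dots+\zeta_k}$ with conditional probability at least $\frac12$ given $\cA$. Let $a'>a$. Cram\'er's theorem for the independent variables $\zeta_j$ bounds the left side of~\eqref{eq:uppertail} from below by
\[
-\sup_{p\ge0}\Bigl(pa'-\frac{\log\EE e^{p\zeta_1}}{t+1}\Bigr).
\]
By Theorem~\ref{thm:exist}, the concave functions in parentheses converge to $pa'-\lambda_p$ as $t\to\infty$. This limit tends to $-\infty$ as $p\to\infty$, so the suprema converge to $I(a')$. Letting $a'\downarrow a$ proves~\eqref{eq:uppertail}.
\end{proof}

\section{Examples: homogeneous spaces, the gasket and a line with a defect}\label{sec:examples}

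Let $\beta>0$ be arbitrary. By Theorem~\ref{thm:C}(i), the condition
\begin{equation}\label{eq:frozen}
\limsup_{x\to\infty}\EE\log U_t\1(x)\ge\EE\log U_t\1(o)\qquad\text{for all }t\ge1
\end{equation}
implies that $\gamma_p=\gamma_0$ for all $p\le0$. Lower deviations of $t^{-1}\log u(t,x)$ are then superexponentially unlikely. Condition~\eqref{eq:frozen} holds on $\R^d$ and on Carnot groups by translation invariance.

\subsection{The infinite Sierpi\'nski gasket}

Let $K$ be the unit gasket with a corner at $o=0$, and let $X=\bigcup_{n\ge0}2^nK$, with its standard Dirichlet form, Hausdorff measure and geodesic metric~\cite[Section~5]{BCCK}. Here $\theta=\log5/((1+2\alpha)\log5-\log3)$.

\begin{prop}
On the infinite gasket, for every admissible $\alpha$, the function $p\mapsto\gamma_p(\beta)$ is constant on $(-\infty,0]$ and strictly increasing on $[0,\infty)$.
\end{prop}

\begin{proof}
We verify~\eqref{eq:frozen}. Let $x_n\ne o$ be a corner of $2^nK$. It belongs to two cells of size $2^n$. Let $O_n$ be their union with the four other corners removed. Let $\pi$ map each of the two cells isometrically onto $2^nK$, with $\pi(x_n)=o$. By symmetry of the form, $\pi$ sends the diffusion killed on leaving $O_n$ to the diffusion killed on leaving $\pi(O_n)$. In particular, the killed kernel satisfies $p_s^{O_n}(a,b)\le p_s(\pi a,\pi b)$.

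For $a,b\in B(x_n,2^{n-1})$, the strong Markov property and~\eqref{eq:HK} give $p_s(a,b)-p_s^{O_n}(a,b)\le C\min(2^{-nd_h},s^{-d_h/d_w})$. Hence, uniformly in $\eps$,
\[
G^\eps(a,b)\le G^\eps(\pi a,\pi b)+C2^{-n\nu d_w}.
\]
Let $Y_n^\eps$ be $U_t^\eps\1(o)$ restricted to paths that stay in $B(o,2^{n-1})$. Kahane's inequality~\cite{Kahane} states that, for a centered Gaussian field $F$ with bounded covariance and a finite measure $\bP$, the quantity $\EE\log\int e^{F-\EE F^2/2}\,d\bP$ decreases when the covariance increases pointwise. Restrict $U_t^\eps\1(x_n)$ to paths that stay in $B(x_n,2^{n-1})$, and absorb the additive error in an independent Gaussian variable. We get
\[
\EE\log U_t^\eps\1(x_n)\ge\EE\log Y_n^\eps-C\beta^2t\,2^{-n\nu d_w}.
\]
Since $\log(1+a)\le\sqrt a$,
\[
\EE\log U_t^\eps\1(o)-\EE\log Y_n^\eps\le(1-\EE Y_n^\eps)^{1/2}\,\EE[1/Y_n^\eps]^{1/2}.
\]
The first factor does not depend on $\eps$ and tends to zero. The second is bounded for large $n$, because the proof of~\eqref{eq:negative} applies to $Y^\eps_n$. Let $\eps\to0$ and then $n\to\infty$.
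\end{proof}

\subsection{A line with a defect}

Take $X=\R$ with Lebesgue measure, $\alpha=0$, and $\cE(f,f)=\int(1+\1_{[-R,R]})|f'|^2$. By Aronson's estimates, the structural constants can be chosen independently of $R$.

\begin{prop}
For fixed $\beta$ and large $R$, we have $\gamma_{-\infty}<\gamma_0$. Thus the rate function is finite and positive on an interval to the left of $\gamma_0$.
\end{prop}

\begin{proof}
Let $U^{[a]}$ and $\gamma^{[a]}_0$ refer to the generator $a\partial_x^2$. Scaling gives $\gamma_0^{[2]}=\gamma_0^{[1]}/2$, and this exceeds $\gamma_0^{[1]}$ because $\gamma_0^{[1]}<0$.

By locality, the heat kernel converges pointwise to that of $2\partial_x^2$ as $R\to\infty$. For fixed $R$, the kernel recentered at $x$ converges to that of $\partial_x^2$ as $|x|\to\infty$. The uniform Gaussian upper bound permits dominated convergence in the chaos expansion, and~\eqref{eq:negative} makes the logarithms uniformly integrable. Therefore
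\[
\lim_{|x|\to\infty}\EE\log U_t\1(x)=\EE\log U_t^{[1]}\1(0),\qquad\lim_{R\to\infty}\EE\log U_t\1(0)=\EE\log U_t^{[2]}\1(0).
\]
The first limit and Theorem~\ref{thm:C}(i) give $\gamma_{-\infty}=\gamma_0^{[1]}$ for every $R$. The second limit and~\eqref{eq:uniform}, whose constant does not depend on $R$, give $\liminf_{R\to\infty}\gamma_0\ge\gamma_0^{[2]}$.
\end{proof}

\end{document}
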